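\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{application}{Application}
\numberwithin{equation}{section}

\def\CC{{\mathbb{C}}}
\def\Z{{\mathbb{Z}}}
\def\K{{\mathbb{K}}}
\def\C{{\mathcal{C}}}

\begin{document}

\title[Uniform formulae for arbitrary phases, poles and directions]{Uniform formulae for coefficients of meromorphic functions in two variables: arbitrary phases, poles and directions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain uniform asymptotic formulae for the coefficients $f_{r,s}$ of a meromorphic function of two variables without any nondegeneracy assumption. At a strictly minimal pole, the phase and the amplitude may both change degree arbitrarily, and the pole may be multiple or a singular point of the polar curve. For rational functions minimality is not needed either: finitely many formulae cover the whole quadrant, axes included. The formulae involve a single family of special functions, and their error is exponentially small compared with the largest coefficient within a bounded distance of $(r,s)$.
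\end{abstract}

\maketitle

\section{Introduction}

Let $G$ and $H$ be analytic in a polydisk centered at the origin of $\CC^2$, with $H(0,0)\ne0$, and write
\[F(z,w):=\frac{G(z,w)}{H(z,w)}=\sum_{r,s\ge0}f_{r,s}z^rw^s.\]
We set $f_{r,s}=0$ if an index is negative, and $\lambda$ always stands for $r/s$. We seek formulae for $f_{r,s}$ that stay valid as $\lambda$ crosses a direction in which the asymptotic behavior changes.

A zero $(\zeta,\omega)$ of $H$ is \emph{strictly minimal} if $\zeta\omega\ne0$ and $H$ has no other zero with $|z|\le|\zeta|$ and $|w|\le|\omega|$. If also $H_w(\zeta,\omega)\ne0$, the nearby zeros form a graph $w=g(z)$. Pemantle and Wilson~\cite{PW02} showed that the coefficients in the direction $\lambda_0=\zeta H_z(\zeta,\omega)/(\omega H_w(\zeta,\omega))$ are then governed by a Fourier--Laplace integral with phase
\begin{equation}\label{phase}
\phi(\theta):=\log\frac{g(\zeta e^{i\theta})}{\omega}+i\lambda_0\theta .
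\end{equation}
Their expansion is uniform as long as the phase and the amplitude keep their degrees of vanishing; see also~\cite{RW08}. The main theorem of Lladser~\cite{Lla06a} lets the amplitude change degree. It still requires a phase of constant degree, and a strictly minimal simple zero for each direction considered.

Several other transitions have been studied. Two merging saddles lead to the Airy function~\cite{CFU57,BFSS01,BT26}. For a change of degree in the phase, \cite{Lla06a} points to the dissertation~\cite{Lla03} and announces a sequel on Airy phenomena; we know these two works only through citations. For $F=1/(1-wU(z))$ there are local limit theorems at degenerate points of any order, with errors measured against the supremum norm~\cite{RS15} or against a generalized Gaussian bound~\cite{CF24}. Multiple points are treated in~\cite{PW04}, transitions for products of linear factors in~\cite{BMP22}, and coefficients of large powers near an axis in~\cite{Gar95,Lla06b}. The closest global result is that of DeVries, van der Hoeven and Pemantle~\cite{DHP11}, who remove minimality for rational $F$. Their characterization of the contributing saddles assumes a smooth polar curve and excludes finitely many directions, and at a degenerate saddle their estimate is stated for $r=\lambda_0s+O(1)$.

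We remove all of these restrictions in two variables. Theorem~\ref{thm:local} gives a uniform formula at an arbitrary strictly minimal pole of a meromorphic function. Theorem~\ref{thm:global} gives one for every rational function around every direction.

We also deal with cancellation, which in~\cite{Lla06a} can leave the main terms smaller than the error. Since single coefficients may vanish, we measure errors against
\begin{equation}\label{norm}
\|f\|_{r,s}:=\max_{|i|,|j|\le L}|f_{r+i,s+j}|,
\end{equation}
where $L$ is a constant. Our errors are exponentially small relative to \eqref{norm}, so they are negligible however the main terms interfere.

The reduction to an integral on the polar curve follows~\cite{PW02,DHP11}. The passage to a polynomial phase and to finitely many special functions goes back to~\cite{CFU57,Lev61,Ble67,Urs72}. To our knowledge the new ingredients are an expansion that treats saddles, poles and points at infinity alike, and the lower bounds in Lemmas~\ref{lem:size} and~\ref{lem:compare}. We do not treat three or more variables, and we do not give an algorithm for the integers that specify the contours.

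\section{Main Definitions and Results with Applications}

Let $n\ge1$. For $0\le k<n$, let $\gamma_k$ be the path that comes from infinity along $\arg u=2\pi k/n$, turns counterclockwise through the angle $2\pi/n$ on a circle about $0$, and leaves along $\arg u=2\pi(k+1)/n$. A \emph{contour} is a sum $\gamma=\sum\nu_k\gamma_k$ with $\nu_k\in\Z$. It is \emph{closed} if all $\nu_k$ are equal, in which case it is a multiple of a circle, and \emph{open} otherwise. For $P(u)=u^n+p_{n-1}u^{n-1}+\dots+p_1u$ and $j,l\in\Z$ put
\begin{equation}\label{I}
I_j:=\int_\gamma u^{j-1}e^{-sP(u)}\,du,\qquad J_l:=\max_{l\le j<l+n}|I_j|.
\end{equation}
After scaling, $s^{j/n}I_j$ is an entire function of the $n-1$ quantities $s^{1-k/n}p_k$. These functions include the Gaussian and error functions ($n=2$), the Airy function ($n=3$) and the Pearcey function ($n=4$). For a closed contour, $I_j=2\pi i\,\nu_0\,[u^{-j}]e^{-sP(u)}$.

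\begin{definition}
Let $\lambda_0\ge0$. A \emph{canonical term} at $\lambda_0$ is a finite sum
\begin{equation}\label{term}
T=\zeta^{-r}\omega^{-s}e^{-sp_0(\lambda)}\sum_jA_j(\lambda;s)\,I_{j-m}
\end{equation}
with the following properties. The constants $\zeta,\omega$ are nonzero, and $m=ar+bs$ for integers $a,b$ with $a\lambda_0+b=0$. The contour is fixed. The function $p_0$ and the coefficients $p_1,\dots,p_{n-1}$ of $P$ are analytic in $\lambda$ near $\lambda_0$ and vanish at $\lambda_0$. Each $A_j$ has an asymptotic expansion
\[A_j(\lambda;s)\approx\sum_{k\ge k_0}A_{j,k}(\lambda)\,s^{-k},\qquad s\to\infty,\]
which is uniform, with analytic coefficients, in a fixed neighborhood of $\lambda_0$. We write $T^{[N]}$ for the result of replacing each $A_j$ by its partial sum over $k<N$.

If $\lambda_0=r_0/s_0$ in lowest terms, an \emph{elementary term} is an expression $s^l\omega^{-s}[t^{s_0r-r_0s}]\psi(t)$, where $l\ge0$ is an integer and $\psi$ is a rational function of one variable expanded at $t=0$.
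\end{definition}

\begin{definition}
The array has a \emph{sharp uniform formula} at $\lambda_0$ if there are finitely many canonical terms $T_x$, a finite sum $R$ of elementary terms, and constants $L,c,\delta>0$ such that, for every $N\ge1$,
\begin{equation}\label{sharp}
\begin{aligned}
f_{r,s}&=R+\sum_xT_x+O\big(e^{-cs}\|f\|_{r,s}\big)\\
&=R+\sum_xT_x^{[N]}+O\big(s^{-N}\|f\|_{r,s}\big)
\end{aligned}
\end{equation}
as $s\to\infty$, uniformly for $|r/s-\lambda_0|\le\delta$.
\end{definition}

Our main results are the following two.

\begin{theorem}\label{thm:local}
Let $(\zeta,\omega)$ be a strictly minimal zero of $H$, simple or not. Let $\lambda_0\ge0$ be such that the line $\lambda_0(z-\zeta)/\zeta+(w-\omega)/\omega=0$ is tangent at $(\zeta,\omega)$ to a branch of the polar curve of $F$. Then the array has a sharp uniform formula at $\lambda_0$, with $R=0$ and one canonical term for each branch through $(\zeta,\omega)$. Each term has these constants $\zeta,\omega$, and has $m=0$ and $p_0=0$.
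\end{theorem}

\begin{theorem}\label{thm:global}
Let $F$ be any rational function that is analytic at the origin. Then the array has a sharp uniform formula at every $\lambda_0\ge0$. One has $R=0$ unless $\lambda_0=r_0/s_0$ and the denominator of $F$ has a factor $z^{r_0}w^{s_0}-\mathrm{const}$.

Consequently, finitely many formulae \eqref{sharp}, together with finitely many in which the two variables are exchanged, cover all but finitely many points $(r,s)$ of the quadrant.
\end{theorem}

\begin{remark}
The terms in Theorem~\ref{thm:global} come from finitely many points of the desingularized and compactified polar curve, namely the set $S$ of Section~\ref{sec:integral}. At such a point, $a$ and $b$ are the orders of $z$ and $w$, and $n-1$ is the order of the form $\lambda_0\,dz/z+dw/w$. Terms with $(a,b)\ne(0,0)$ come from points on the axes or at infinity. They occur for only finitely many $\lambda_0$.
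\end{remark}

At a simple zero, which is the setting of~\cite{Lla06a}, the formula is more explicit and we can also give the exact order of the coefficients.

\begin{corollary}\label{cor:simple}
Let $(\zeta,\omega)$ be a strictly minimal zero with $H_w(\zeta,\omega)\ne0$, and let $g$, $\lambda_0$ and $\phi$ be as in \eqref{phase}. Let $n\ge2$ and $q<\infty$ be the degrees of vanishing at $\theta=0$ of $\phi(\theta)$ and $G(\zeta e^{i\theta},g(\zeta e^{i\theta}))$. Then, uniformly for $r/s$ near $\lambda_0$ and $s$ large,
\begin{gather}
f_{r,s}=\zeta^{-r}\omega^{-s}\sum_{j=1}^{n-1}A_j(\lambda;s)\,I_j+O\Big(e^{-cs}\max_{0\le i<n}|f_{r-i,s}|\Big),\label{simple}\\
\max_{0\le i<n}|f_{r-i,s}|\asymp|\zeta^{-r}\omega^{-s}|\,J_{q+1}.\label{order}
\end{gather}
Here $P$ and the $A_j$ are as in \eqref{term}, with $k_0=0$. The contour is the real line if $n$ is even. If $n$ is odd, it comes in along $\arg u=\pi\pm\pi/n$ and leaves along the positive axis, the sign being that of $\Im[\theta^n]\phi$.
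\end{corollary}

\begin{remark}
The hypothesis in~\cite{Lla06a} that the phase has constant degree forces $n=2$. Indeed, at the base point $z$ the coefficient of $\theta^2$ in the phase is $-\frac12(z\frac{d}{dz})^2\log g(z)$. If this vanished for all $z$ near $\zeta$, then $g$ would be a multiple of $z^{-\lambda_0}$, contrary to strict minimality. For $n=2$, \eqref{simple} has the single term $I_1=\sqrt{\pi/s}\,e^{sp_1^2/4}$, and it gives the expansion of~\cite{Lla06a} with equal powers of $s$ collected.
\end{remark}

\begin{remark}
Errors cannot be measured against $|f_{r,s}|$ alone. The coefficients of $(1-2z)(1-z)/(1-z-w)$ vanish for $r=s-1$; see Application~2 in~\cite{Lla06a}. Adding $1/((1-z)(1-w))$ changes these coefficients to $1$, and leaves the polar part at the strictly minimal zero $(\frac12,\frac12)$ unchanged. No formula built from that polar part has error $o(|f_{r,s}|)$ for both functions.
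\end{remark}

\begin{application}[Three merging saddles]
Let $F=1/(1-wU(z))$ with $U(z)=(-1+4z+10z^2+4z^3-z^4)/16$. Since $U(e^{i\theta})=e^{2i\theta}(1-\sin^4(\theta/2))$, the zero $(1,1)$ is strictly minimal, with $\lambda_0=2$, $n=4$ and $q=0$. Corollary~\ref{cor:simple} expresses $[z^r]U(z)^s$ through the integrals
\[\int_{-\infty}^\infty u^{j-1}e^{-s(u^4+p_3u^3+p_2u^2+p_1u)}\,du,\qquad j=1,2,3.\]
The formula holds in a whole cone $|r/s-2|\le\delta$. It thus covers both the central range, where the coefficients are of order up to $s^{-1/4}$, and the range where they are exponentially small.
\end{application}

\begin{application}[Lattice paths up to the axes]
For the Delannoy numbers, $F=1/(1-z-w-zw)$, the formula in~\cite{Lla06a} needs $r$ and $s$ to be comparable. At $\lambda_0=0$ our construction gives one term, which comes from the point $(0,1)$. There $w=e^t$ and $z=-\tanh(t/2)$, so $n=1$, $m=r$, $\zeta=-\frac12$ and $\omega=1$. The contour is a circle, and $I_{-r}=2\pi i(-s)^r/r!$. Lemma~\ref{lem:expand} below, with $K=0$, yields
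\[f_{r,s}\approx\frac{(2s)^r}{r!}\,e^{-sp_0(r/s)}\sum_{k\ge0}A_k(r/s)\,s^{-k},\qquad A_0(0)=1,\]
uniformly for $0\le r\le\delta s$. Leading terms of this kind are known~\cite{Gar95,Lla06b}. Theorem~\ref{thm:global} gives complete expansions near the axes for all rational functions.
\end{application}

Finally, exponential growth rates exist as true limits.

\begin{corollary}\label{cor:rate}
Let $F$ be rational and analytic at the origin, let $\lambda_0\ge0$, and let $L$ be large enough. For each choice of sign, $s^{-1}\log\|f\|_{r,s}$ has a limit as $s\to\infty$ with $r/s\to\lambda_0$ and $r-\lambda_0s\to\pm\infty$. The limit is $-\infty$ only if $f_{r,s}$ eventually vanishes. For all but finitely many $\lambda_0$ the condition on $r-\lambda_0s$ can be dropped.
\end{corollary}

\section{Proof of Main Results}

We prove the two theorems together, and call their settings the \emph{local case} and the \emph{rational case}. Estimates are uniform for $|\lambda-\lambda_0|\le\delta$ and $s\ge1/\delta$, where $\delta$ is decreased finitely many times. The letter $c$ denotes positive constants that remain valid when $\delta$ is decreased.

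A \emph{multiplier} is a polynomial $Q(z,w)$ in the local case and a Laurent polynomial in the rational case. Only finitely many will be used, and for $L$ large enough each of them satisfies
\begin{equation}\label{mult}
[z^rw^s]\,QF=O(\|f\|_{r,s}).
\end{equation}

\subsection{Associating a parameter-varying integral}\label{sec:integral}

In the local case write $F=G_1/W$ near $(\zeta,\omega)$, where $W$ is a Weierstrass polynomial in $w-\omega$ with no factor in common with $G_1$. Let $X$ be a disjoint union of small disks, one parametrizing each branch of $W=0$. In the rational case take $G$ and $H$ to be coprime polynomials. Let $X$ be the disjoint union of the compact Riemann surfaces of those irreducible factors of $H$ that involve $w$. In both cases $z$ and $w$ are meromorphic on $X$, and $z$ is nonconstant on each component.

At a generic point of a component of multiplicity $\ell$, the function $v\mapsto F(z,v)$ has the principal part $\sum_{l=1}^{\ell}F_l\,(v-w)^{-l}$ at $v=w$. The $F_l$ are meromorphic on $X$. Define
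\[\Omega_s[F]:=-\frac{dz}{2\pi i\,z}\sum_{l=1}^{\ell}\binom{-s-1}{l-1}F_l\,w^{-l},\]
and define $\Omega_s[QF]$ in the same way. This is a polynomial in $s$ of degree less than $\ell$ whose coefficients are meromorphic forms, and it determines the principal part. Moreover,
\begin{equation}\label{res}
z^{-r}w^{-s}\,\Omega_s[F]=-\frac{dz}{2\pi i\,z^{r+1}}\operatorname*{Res}_{v=w}\frac{F(z,v)}{v^{s+1}}.
\end{equation}

The \emph{height} $h:=-\lambda_0\log|z|-\log|w|$ extends to a continuous map $X\to[-\infty,\infty]$, harmonic where it is finite. If $z$ and $w$ have orders $a$ and $b$ at $x\in X$, then $h(x)$ is finite exactly when $a\lambda_0+b=0$. Points of height $-\infty$ are called \emph{sinks}. A component is \emph{flat} if $h$ is constant on it. By strict minimality there are no flat components in the local case.

Let $x$ be a point of finite height on a component that is not flat. Then $\lambda_0\log z+\log w$ is, up to a constant, a nonconstant analytic function near $x$. So there are an integer $n=n_x\ge1$ and a coordinate $t$ centered at $x$ such that
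\[z=\zeta\,t^ae^{\alpha(t)},\qquad w=\omega\,t^be^{t^n-\lambda_0\alpha(t)},\]
with $\alpha$ analytic, $\alpha(0)=0$, and nonzero constants $\zeta,\omega$ depending on $x$. With $m=m_x:=ar+bs$ we get
\begin{equation}\label{coord}
z^{-r}w^{-s}=\zeta^{-r}\omega^{-s}\,t^{-m}e^{-s(t^n+(\lambda-\lambda_0)\alpha(t))},\qquad h=h(x)-\Re\,t^n .
\end{equation}

In the local case let $S$ be the set of centers of the disks. In the rational case let $S$ be the finite set of points of finite height, on non-flat components, at which $n\ge2$, or $(a,b)\ne(0,0)$, or some $F_l\,dz$ has a pole. Call a meromorphic form \emph{admissible} if, on the non-flat components, it has no pole of finite height outside $S$. The coefficients of $\Omega_s[QF]$ are admissible for every multiplier $Q$, after shrinking the disks in the local case.

Fix $\rho<1$ so small that the disks $|t|\le3\rho$ about the points of $S$ are disjoint coordinate disks on which the $\alpha$ are analytic. Let $D_x$ be the punctured disk $0<|t|<\rho$. Its \emph{valleys} are the $n$ open sectors where $\Re\,t^n>0$. The group $H_1(D_x,\text{valleys})$ is free on the paths $\gamma_k$ cut off at $|t|=\rho/2$. Hence a chain in $D_x$ with boundary in the valleys determines a contour $\gamma$. This contour is open exactly when the boundary has nonzero total weight in some valley.

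A \emph{tail} for $x$ is a path in $\{h<h(x)\}$ that avoids $S$ and meets a sink at most at an endpoint. On a tail, $h(x)-h$ is bounded away from zero and $\log|z/\zeta|=O(h(x)-h)$. For small $\delta$ it follows that $|z^{-r}w^{-s}|\le|\zeta^{-r}\omega^{-s}|\,e^{-s(h(x)-h)/2}$ there. Near a sink $e^h$ is comparable to a positive power of a local coordinate, which absorbs any pole. Thus, for an admissible form $\xi$,
\begin{equation}\label{tail}
\int_{\rm tail}z^{-r}w^{-s}\xi=O\big(e^{-cs}|\zeta^{-r}\omega^{-s}|\big).
\end{equation}
A chain is \emph{attached} to $x$, with contour $\gamma$, in either of two cases: $\gamma$ is closed and the chain is $\nu_0$ times a small circle about $x$; or $\gamma$ is open and the chain is $\gamma$ cut off at $|t|=\rho/2$, plus an integer combination of tails.

\begin{lemma}\label{lem:local}
In the local case there are chains $\C_x$ attached to the points $x\in S$, at least one of them with an open contour, such that for every multiplier $Q$
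\begin{equation}\label{rep}
[z^rw^s]\,QF=\sum_{x\in S}\int_{\C_x}z^{-r}w^{-s}\,\Omega_s[QF]+R_Q,
\end{equation}
where $R_Q=O(e^{-cs}|\zeta^{-r}\omega^{-s}|)$.
\end{lemma}

\begin{proof}
Choose $\kappa>0$ so that $\omega$ is the only zero of $H(\zeta,\cdot)$ in $|w|\le(1+\kappa)|\omega|$. For $z$ near $\zeta$, the poles of $F(z,\cdot)$ in this disk are the roots of $W(z,\cdot)$. So $[w^s]QF$ is minus the sum of the residues of $QFw^{-s-1}$ at these roots, plus $O((1+\kappa)^{-s}|\omega|^{-s})$.

Let $\sigma$ be a short arc of $|z|=|\zeta|$ centered at $\zeta$. On the rest of the circle, strict minimality and compactness give $[w^s]QF=O(e^{-cs}|\omega|^{-s})$. Indent $\sigma$ so that it avoids $\zeta$ and passes inside the circle. Make the indentation so shallow that $|z/\zeta|^{-r}\le(1+\kappa)^{s/2}$ on it. By Cauchy's formula in $z$ and \eqref{res}, $[z^rw^s]QF$ is the integral of $z^{-r}w^{-s}\Omega_s[QF]$ over the lift $\C$ of $\sigma$ to $X$, up to an error of the stated size.

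The chain $\C$ lies in $\bigcup D_x$ if $\sigma$ is short. At a point of $D_x$ with $|z|=|\zeta|$ we have $|w|>|\omega|$, so such a point lies in a valley. In particular the endpoints of $\C$ lie in valleys. Hence $\C\cap D_x$ is homologous to an attached chain plus a chain in the valleys, and \eqref{tail} applies to the latter. This proves \eqref{rep}.

Now take the branch that is tangent to the line in Theorem~\ref{thm:local}, and let $e_x$ be the order of $\alpha=\log(z/\zeta)$ at its center $x$. Tangency means that $n>e_x$. Near $x$, the set $|z|=|\zeta|$ consists of $2e_x$ arcs issuing from $x$, with tangents $\pi/e_x$ apart. Each arc lies in a valley, and valleys have opening $\pi/n<\pi/e_x$, so distinct arcs lie in distinct valleys. Each arc carries exactly one endpoint of $\C$. The contour at $x$ is therefore open.
\end{proof}

\begin{lemma}\label{lem:global}
In the rational case there are chains $\C_x$ attached to the points $x\in S$ such that \eqref{rep} holds for every multiplier $Q$ and all large $s$, with $R_Q$ a sum of elementary terms. If $QF$ has no pole along a flat component, then $R_Q=0$.
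\end{lemma}

\begin{proof}
Let $\C$ be the lift to $X$ of a sufficiently small circle $|z|=\mathrm{const}$. For $z$ on this circle and $s$ large, the residues of $QFw^{-s-1}$ in $w$ add up to zero. By \eqref{res}, $[z^rw^s]QF=\int_\C z^{-r}w^{-s}\Omega_s[QF]$.

On a flat component, $\lambda_0\,dz/z+dw/w=0$. Taking the residue at a zero of $z$ shows that $\lambda_0=r_0/s_0$ is rational, and then $z^{r_0}w^{s_0}$ is constant. The component is thus parametrized by $z=t^{s_0}$, $w=\omega t^{-r_0}$, and its part of $\C$ is a small circle about $t=0$. The integral over this circle is a sum of elementary terms. Let $R_Q$ be the total over all flat components.

Let $Y$ be the set of points of non-flat components that have $h<\infty$ and are not in $S$. For large $s$ the integrand is holomorphic on $Y$, including at the sinks. Let $Z$ be the remaining part of $\C$. We push $Z$ down past the values of $h$ on $S$, one at a time, subtracting attached chains as we go. At each stage $Z$ is a chain in $Y$ whose boundary consists of sinks.

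Away from the values on $S$, the function $h$ is proper and has no critical points, so the gradient flow lowers $Z$. We may therefore assume that $Z$ lies in $\{h<\beta+\epsilon\}$, where $\beta$ is the next value on $S$ and $\epsilon$ is as small as we like. Take a smooth nonnegative multiple of $-\nabla h$ that vanishes near $S$ and near the sinks. Choose it so that, in a band around the level $\beta$, it lowers $h$ at unit speed outside the disks $|t|<\rho/2$ about the points $x\in S$ of height $\beta$. Flow for time $2\epsilon$. If $\epsilon$ is small, a trajectory that meets one of these disks stays in $D_x$, and any other trajectory ends below $\beta$. After subdivision, $Z$ is then a chain in $\{h<\beta\}$ plus chains in the $D_x$ with boundaries in the valleys. The latter determine contours.

If the contour at $x$ is closed, let $\C_x$ be the corresponding multiple of a circle. If it is open, cut it off and join its endpoints to sinks by tails. This is possible because, by the minimum principle, each component of $\{h<\beta\}$ contains a sink. Now $Z-\sum\C_x$ is homologous in $Y$ to a chain in $\{h<\beta\}$ whose boundary consists of sinks, and we repeat the argument with this chain.

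Below the last value, the flow carries $Z$ into small disks about the sinks, where it is a boundary.
\end{proof}

\subsection{Polynomial Canonical Representations}

Fix $x\in S$ and put $\mu:=m/s=a(\lambda-\lambda_0)$. For $a=0$ the next lemma is a case of Levinson's theorem~\cite{Lev61}. For $a\ne0$ it is akin to Kostov's normal form~\cite{Kos84}. One short proof covers both.

\begin{lemma}\label{lem:normal}
For $\lambda$ near $\lambda_0$ there is a change of coordinate $t=ue^{y(u,\lambda)}$ on $|u|\le\rho$, and there are functions $p_0(\lambda),\dots,p_{n-1}(\lambda)$, such that
\begin{equation}\label{normal}
z^{-r}w^{-s}=E_x\,u^{-m}e^{-sP(u)},\qquad E_x:=\zeta^{-r}\omega^{-s}e^{-sp_0(\lambda)}.
\end{equation}
The functions $y$ and $p_k$ are analytic and vanish at $\lambda=\lambda_0$. If $a=0$ then $p_0=0$.
\end{lemma}

\begin{proof}
By \eqref{coord} it suffices to solve
\[u^n(e^{ny}-1)+(\lambda-\lambda_0)\big(\alpha(ue^y)+ay\big)-\sum_{k=0}^{n-1}p_ku^k=0.\]
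Let $\mathcal B$ be the Banach space of bounded analytic functions on $|u|<2\rho$. The left side is a holomorphic $\mathcal B$-valued function of $(y,p,\lambda)\in\mathcal B\times\CC^n\times\CC$ near $(0,0,\lambda_0)$, and it vanishes at that point. Its derivative in $(y,p)$ there is $(y,p)\mapsto nu^ny-\sum p_ku^k$, which is an isomorphism onto $\mathcal B$. The implicit function theorem gives the solution. Since $y$ is small, $u\mapsto ue^y$ is injective on $|u|\le\rho$. The last claim follows by setting $u=0$.
\end{proof}

Integrating $d(u^je^{-sP})$ over $\gamma$, and writing $p_n=1$, we obtain
\begin{equation}\label{rec}
j\,I_j=s\sum_{k=1}^nk\,p_k\,I_{j+k},\qquad j\in\Z.
\end{equation}
We use this recurrence to show that $n$ consecutive integrals cannot all be small, except for a trivial reason.

\begin{lemma}\label{lem:size}
Fix a contour $\gamma$ and $\tau>0$, and give the arcs of $\gamma$ a radius $\rho_1<1$ with $\rho_1^n<\tau/2$. If $\delta'$ is small enough, then the following hold whenever $|p_k|\le\delta'$ for $1\le k<n$, $|l|\le\delta's$ and $s\ge1/\delta'$.
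\begin{enumerate}
\item[(a)] $\int_\gamma|u^{l-1}e^{-sP(u)}|\,|du|\le e^{\tau s}$.
\item[(b)] If $\gamma=0$, or if $\gamma$ is closed and $l\ge1$, then $I_j=0$ for all $j\ge l$.
\item[(c)] In all other cases $J_l\ge e^{-\tau s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the part of $\gamma$ with $|u|\le1$ we have $-\Re P\le\rho_1^n+n\delta'$ and $|u|^{l-1}\le\rho_1^{-2\delta's}$. On the rest, $\Re P\ge|u|^n/2$ and $|u|^{l-1}\le e^{s|u|^n/4}$. This gives (a). Part (b) is Cauchy's theorem.

For (c), solve \eqref{rec} first for $I_{j+n}$ and then for $I_j$. For small $\delta'$ this gives
\begin{equation}\label{updown}
J_{j+1}\le J_j\quad(|j|\le s/2),\qquad J_j\le\frac{2ns}{j}\,J_{j+1}\quad(1\le j\le s).
\end{equation}
If $\gamma\ne0$ is closed and $l\le0$, then $J_l\ge J_0\ge|I_0|=2\pi|\nu_0|$, and (c) follows.

Let $\gamma$ be open. For $P=u^n$ and $j\ge1$,
\[I_j=\frac{\Gamma(j/n)}{n}\,s^{-j/n}\sum_{k\bmod n}(\nu_{k-1}-\nu_k)\,e^{2\pi ijk/n}.\]
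The differences $\nu_{k-1}-\nu_k$ are not all zero, so the sum is nonzero for some $1\le j\le n$. Hence $J_1\ge c/s$ when $P=u^n$. Now multiply $p_1,\dots,p_{n-1}$ by a parameter in $[0,1]$. The derivative of $I_j$ in this parameter is $-s\sum_{k<n}p_kI_{j+k}$. For $1\le j\le n$ it is at most $n\delta'sJ_1$ in modulus, by \eqref{updown}. Gronwall's inequality gives $J_1\ge cs^{-1}e^{-n\delta's}$ for the given $P$.

If $l\le1$ then $J_l\ge J_1$. If $l>1$ then \eqref{updown} gives
\[J_l\ge\frac{(l-1)!}{(2ns)^{l-1}}\,J_1\ge\Big(\frac{l-1}{2ens}\Big)^{l-1}J_1.\]
The factor in front of $J_1$ is at least $e^{-\tau s/2}$ for small $\delta'$, because $v\log v\to0$ as $v\to0$. This proves (c).
\end{proof}

\subsection{Asymptotic Analysis}

We first expand the integral over one attached chain.

\begin{lemma}\label{lem:expand}
Let $\C_x$ be attached to $x$, let $K\in\Z$, and let $\xi$ be an admissible form. Write $\xi=\sum_j\xi_j(\lambda)u^{j-1}du$ near $x$. Then
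\begin{multline}\label{expand}
\int_{\C_x}z^{-r}w^{-s}\xi=E_x\Big\{\sum_{j<K}\xi_j(\lambda)I_{j-m}\\
+\sum_{j=K}^{K+n-1}B_j(\lambda;s)I_{j-m}+O(e^{-cs}J_{K-m})\Big\}.
\end{multline}
The first sum is finite. Each $B_j$ has a uniform expansion $\sum_{k\ge0}B_{j,k}(\lambda)s^{-k}$ with analytic coefficients, and $B_{j,0}(\lambda_0)=\xi_j(\lambda_0)$.
\end{lemma}

\begin{proof}
Let $V_0,\dots,V_{n-1}$ be the standard basis of $\CC^n$, and define polynomials $V_i(\lambda,v)$ in $v$ by
\[V_{i+n}=\frac{(K+i)v-\mu}{n}\,V_i-\sum_{k=1}^{n-1}\frac kn\,p_k\,V_{i+k}.\]
By \eqref{rec}, $I_{K+i-m}=V_i(\lambda,1/s)\cdot(I_{K-m},\dots,I_{K+n-1-m})$.

Fix a small $\epsilon>0$, depending only on $\rho$, $n$ and $K$. If $i\ge1$, $|v|\le2\epsilon/i$ and $\delta$ is small, then in each step leading to $V_i$ the moduli of the coefficients add up to at most $(\rho/2)^n$. By induction, $|V_i|\le(\rho/2)^{i-n+1}$ in the maximum norm. Since $\xi_j=O(\rho^{-j})$, we get
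\begin{equation}\label{geom}
\xi_{K+i}(\lambda)\,V_i(\lambda,v)=O(2^{-i}),\qquad |v|\le2\epsilon/i,
\end{equation}
also for complex $\lambda$. Define
\[(B_K,\dots,B_{K+n-1}):=\sum_{0\le i\le\epsilon s}\xi_{K+i}(\lambda)\,V_i(\lambda,1/s).\]
By \eqref{geom} and Cauchy's estimates, the coefficient of $v^k$ in $\xi_{K+i}V_i$ is $O(2^{-i}(i/2\epsilon)^k)$. For $i\le\epsilon s$, the Taylor remainder of order $N$ at $v=1/s$ is $O(2^{-i}(i/2\epsilon s)^N)$. Summing over $i$ gives the asymptotic expansion, with coefficients $\sum_{i\ge0}\xi_{K+i}\,[v^k]V_i$. As $V_i(\lambda_0,0)=0$ for $i\ge n$, we have $B_{j,0}(\lambda_0)=\xi_j(\lambda_0)$.

The two sums in \eqref{expand} add up exactly to $\sum_{j\le K+\epsilon s}\xi_jI_{j-m}$. Suppose that $l=K-m$ falls under Lemma~\ref{lem:size}(b). Then the terms of $\xi$ with $j\ge K$ contribute nothing to either side, and \eqref{expand} holds with no error. Otherwise $J_{K-m}\ge e^{-\tau s}$, where $\tau$ is as small as we like once $\delta$ is small. It then suffices to show that the error in the braces is $O(e^{-cs})$. We use \eqref{normal}, and note that $e^{-sp_0}=e^{O(\delta s)}$. There are three errors.

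First, we replace $\C_x$ by the contour $\gamma$ in the $u$-plane, cut off at $|u|=\rho/2$. This discards the tails and some short segments near the points $t=\frac\rho2e^{2\pi ik/n}$. Both are covered by the estimate leading to \eqref{tail}.

Second, we discard the terms of $\xi$ with $j>K+\epsilon s$. For $|u|\le\rho/2$ their sum is $O(2^{-\epsilon s}|u|^{K-1})\,du$. By Lemma~\ref{lem:size}(a) they contribute $O(2^{-\epsilon s}e^{\tau s})$.

Third, we extend the integrals of the remaining $O(s)$ terms to infinity. On the rays, for $|u|\ge\rho/2$, we have $\Re P\ge|u|^n/2$. For small $\epsilon$ and $\delta$ we also have $\xi_ju^{j-1-m}=O(e^{s|u|^n/4})$ there, uniformly for $j\le K+\epsilon s$. So this error is $O(e^{-cs})$ as well.
\end{proof}

For a given $K$, set
\[M:=\max_{x\in S}|E_x|\,J_{K-m_x},\]
where $J$ is formed with the contour and polynomial belonging to $x$, and $M=0$ if $S$ is empty. In the local case one contour is open, so Lemma~\ref{lem:size}(c) turns the bound in Lemma~\ref{lem:local} into
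\begin{equation}\label{absorb}
R_Q=O(e^{-cs}M).
\end{equation}
The next lemma shows that the canonical integrals cannot cancel at all points near $(r,s)$.

\begin{lemma}\label{lem:compare}
If $K$ and then $L$ are chosen large enough, $M=O(\|f\|_{r,s})$.
\end{lemma}

\begin{proof}
We shall find integers $d_x\ge0$ and, for each $x\in S$ and $K\le j<K+n_x$, a multiplier $Q$ such that $QF$ has no pole along a flat component and
\begin{equation}\label{jets}
\Omega_s[QF]=\begin{cases}s^{d_x}\big(t^{j-1}+O(t^{K+n_x-1})\big)\,dt&\text{near }x,\\[2pt]
s^{d_{x'}}\,O(t^{K+n_{x'}-1})\,dt&\text{near }x'\in S\setminus\{x\}.\end{cases}
\end{equation}
Here each $O$-term is a polynomial in $1/s$ whose coefficients are analytic functions of $t$ vanishing to the order shown.

Assume this, and put $M^*:=\max_xs^{d_x}|E_x|J_{K-m_x}\ge M$. Apply \eqref{rep} and Lemma~\ref{lem:expand} to $Q$. The first sum in \eqref{expand} is empty at every point of $S$. As $\lambda\to\lambda_0$ and $s\to\infty$, the coefficients $B$ tend to $0$, except for the one indexed by $(x,j)$, which tends to $1$. The term $R_Q$ is zero or satisfies \eqref{absorb}. So for small $\delta$,
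\[\big|[z^rw^s]QF-s^{d_x}E_xI_{j-m_x}\big|\le\tfrac12M^*\]
for each of the finitely many pairs $(x,j)$. Choosing a pair that attains $M^*$ and using \eqref{mult}, we get $M^*=O(\|f\|_{r,s})$. It remains to construct the multipliers.

\emph{Rational case.} Take $d_x=0$. Let $X_1$ be the component containing $x$, and let $H_1$ be the corresponding irreducible factor of $H$. The form $\xi:=\Omega_s[G/H_1]$ does not depend on $s$, and is not identically zero on $X_1$ because $G$ and $H$ are coprime. Let $\mathcal A:=\CC[z^{\pm1},w^{\pm1}]/(H_1)$. Its integral closure $\mathcal A'$ consists of the meromorphic functions on $X_1$ whose poles lie among the zeros and poles of $z$ and $w$. It is a finitely generated $\mathcal A$-module, so $\Delta\mathcal A'\subset\mathcal A$ for some nonzero $\Delta\in\mathcal A$.

Given $\chi\in\mathcal A'$, choose a Laurent polynomial $Q_0$ that restricts to $\Delta\chi$, and put $Q:=Q_0H/H_1$. Then $QF=Q_0G/H_1$. Hence $\Omega_s[QF]$ equals $\chi\Delta\xi$ on $X_1$ and vanishes on all other components. Let $K$ exceed the order of $\Delta\xi$ at every point of $S\cap X_1$. Then \eqref{jets} amounts to prescribing finitely many Taylor coefficients of $\chi$ at these points. Since $X_1$ is not flat, it contains a sink. By the Riemann--Roch theorem, there is a function with the prescribed coefficients whose only possible pole is this sink. Such a function lies in $\mathcal A'$.

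\emph{Local case.} Let $\ell_x$ be the multiplicity of the branch $x$, and let $e_x$ be the order of $z-\zeta$ at $x$, so that $\deg W=\sum\ell_xe_x$. Take $d_x=\ell_x-1$. Let $\mathcal O$ be the ring of analytic germs in $z$ at $\zeta$, and let $\K$ be its field of fractions. Let $\mathcal F$ be the space of families, indexed by $x\in S$, of polynomials in $s$ of degree less than $\ell_x$ whose coefficients are germs of meromorphic forms at $x$. Its dimension over $\K$ is $\sum\ell_xe_x$.

The map $Q\mapsto\Omega_s[QF]$ from $\{Q\in\K[w]:\deg Q<\deg W\}$ to $\mathcal F$ is $\K$-linear. It is injective: if $QG_1/W$ has no principal part along any branch, then $W$ divides $Q$, so $Q=0$. By dimension it is bijective. The holomorphic families form a finitely generated $\mathcal O$-module. So a single power of $z-\zeta$ multiplies all of them into the image of $\mathcal O[w]$. For large $K$, the family that equals $s^{d_x}t^{j-1}dt$ at $x$ and $0$ elsewhere is therefore the image of some $Q\in\mathcal O[w]$. Replace the coefficients of $Q$ by long Taylor polynomials. This changes the image by terms that vanish to as high an order as we like, which gives \eqref{jets}.
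\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:local} and~\ref{thm:global}]
Take $K$ and $L$ from Lemma~\ref{lem:compare}. Use \eqref{rep} with $Q=1$, and apply Lemma~\ref{lem:expand} to each coefficient of the polynomial $\Omega_s[F]$. Each $x\in S$ yields a canonical term $T_x$. The total error is $O(e^{-cs}M)$, where in the local case we use \eqref{absorb}.

For $j<K$ the coefficient $A_j$ is a polynomial in $s$, so truncation at $N\ge1$ does not change it. For $K\le j<K+n_x$ we have $|E_xI_{j-m_x}|\le M$. Hence $T_x-T_x^{[N]}=O(s^{-N}M)$. Lemma~\ref{lem:compare} now gives \eqref{sharp}.

In the local case $a=b=0$ at every point of $S$, so $m=0$ and $p_0=0$. In the rational case the claim about $R$ is contained in Lemma~\ref{lem:global} and its proof. For the last assertion, cover $0\le r/s\le1$ by finitely many of the intervals obtained, and do the same for $F(w,z)$.
\end{proof}

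\begin{proof}[Proof of Corollary~\ref{cor:simple}]
One has $\lambda_0\ge0$ by~\cite[Lemma 2.1]{PW02}. Here $S$ is a single point, and $\Omega_s[F]=-G\,dz/(2\pi i\,zwH_w)$ is independent of $s$ and vanishes to order $q$. We have $t^n=\phi(\theta)$, and $\Re\phi>0$ for small real $\theta\ne0$. So we may take $t=\kappa\theta+\cdots$ with $|\arg\kappa|\le\pi/2n$. For odd $n$ the coefficient $[\theta^n]\phi$ is purely imaginary, and $\arg\kappa=\pm\pi/2n$. The two halves of the real $\theta$-axis then lie in the valleys stated. As only integrals $I_j$ with $j\ge1$ occur, the contour may pass through $0$.

Let $K=q+1$. Since $z$ is a local coordinate, \eqref{jets} holds with polynomials $Q(z)$ of degree less than $n$. The proof of Lemma~\ref{lem:compare} then bounds the right side of \eqref{order} by a multiple of the left side. The converse bound follows from \eqref{rep}, \eqref{expand} and \eqref{absorb} with $Q=z^i$.

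Finally apply Lemma~\ref{lem:expand} with $K=1$, and eliminate $I_n$ by \eqref{rec} with $j=0$. Since $J_1\le(2ns)^qJ_{q+1}$ by \eqref{updown}, this gives \eqref{simple}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
Consider the terms of \eqref{rep} with $Q=1$. At a point with $a\ne0$, $m_x=a(r-\lambda_0s)$ tends to $+\infty$ or to $-\infty$. If it tends to $-\infty$ and the contour is closed, the integral eventually vanishes. At a point with $a=0$ and a closed contour the integral is a residue, hence a polynomial in $(r,s)$ times $\zeta^{-r}\omega^{-s}$. By partial fractions, the elementary terms are eventually sums of expressions of the same kind. Collect all of these into
\[\Pi(r,s)=\sum_i\Pi_i(r,s)\,\zeta_i^{-r}\omega_i^{-s},\]
with distinct pairs $(\zeta_i,\omega_i)$ and nonzero polynomials $\Pi_i$.

Let $\beta_1$ be the largest value of $-\lambda_0\log|\zeta_i|-\log|\omega_i|$. Let $\beta_2$ be the largest height of a remaining point of $S$ with nonzero contour. An empty maximum is $-\infty$. Lemmas~\ref{lem:size}, \ref{lem:expand} and~\ref{lem:compare} give
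\[f_{r,s}=\Pi(r,s)+O\big(e^{s(\beta_2+o(1))}\big),\qquad\|f\|_{r,s}\ge e^{s(\beta_2+o(1))}.\]
Each $\zeta_i^{-r}\omega_i^{-s}$ is a fixed linear combination of shifts of $\Pi$: apply difference operators that annihilate the other terms and then lower the degree of $\Pi_i$. So if $\beta_1>\beta_2$ and $L$ is large, we also have $\|f\|_{r,s}\ge e^{s(\beta_1+o(1))}$. The limit is therefore $\max(\beta_1,\beta_2)$. If this is $-\infty$, no term is left and $f_{r,s}=0$.

The condition on $r-\lambda_0s$ was used only when some zero or pole of $z$ on $X$ has finite height. This happens for finitely many $\lambda_0$.
\end{proof}

\end{document}
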